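\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\title{\bf Zvonkin's transformation and the exact range of $L^p$-$L^q$
estimates for singular and Lipschitz drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all exponents for which the $L^p$-$L^q$ estimate holds for
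parabolic equations whose drift is the sum of a term in $L^{q_1}_tL^{p_1}_x$,
$q_1<\infty$, and a Lipschitz term with Lipschitz constant in $L^m_t$. The range
contains the critical cases $\frac d{p_1}+\frac2{q_1}=1$ and $m=1$. We then prove
that Zvonkin's transformation is a homeomorphism for critical drifts. It is
bi-H\"older of every order less than one, but need not be Lipschitz. For
$d\ge2$, injectivity can fail for every supercritical pair of exponents. As an
application, we obtain Harnack inequalities with every power greater than one,
without extra constant, for critical drifts and uniformly continuous diffusion
coefficients.
\end{abstract}

\noindent AMS Subject Classification (2020): 60H10, 35K10, 35B45

\noindent Keywords: Zvonkin's transformation; critical drift; maximal
regularity; Krylov's estimate; Harnack inequality

\section{Introduction}

Zvonkin \cite{Zv} observed that a rough drift can be eliminated from a
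non-degenerate stochastic differential equation (SDE) by a change of the space
variable which solves a parabolic equation. The method was developed for bounded
drifts in \cite{Ve}, and for drifts in $L^p_q:=L^q([0,T];L^p(\R^d))$ with
$\frac dp+\frac2q<1$ in \cite{KR,Zh}. In the critical case $\frac dp+\frac2q=1$,
well-posedness has been reached by other methods, see \cite{RZ1,RZ2,Kr,LZ}. To
our knowledge, the transformation itself has been constructed there only under
additional assumptions that keep its gradient bounded, such as the Lorentz
condition of Nam \cite{Nam}.

We study the equation
\begin{equation}\label{sde}
\dd X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t,\qquad b=b_1+b_0,
\end{equation}
where $b_1(t,\cdot)$ has Lipschitz constant $\ell(t)$, $b_0\in L^{p_1}_{q_1}$,
and $a=\frac12\sigma\sigma^*$ is uniformly elliptic and uniformly continuous in
$x$. Put $L=\tr(a\nabla^2)+b\cdot\nabla$. Yuan and Zhang \cite[Theorem 2.1]{YZ}
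solved $(\partial_t+L-\lambda)u=f$, $u(T)=0$, with the estimate
\begin{equation}\label{intro}
(1+\lambda)\|u\|_{L^p_q}+\|(\partial_t+b_1\cdot\nabla)u\|_{L^p_q}
+\|\nabla^2u\|_{L^p_q}\le C\|f\|_{L^p_q},
\end{equation}
when $\ell$ is bounded, $p\le p_1$, $q=q_1$ and $\frac d{p_1}+\frac2{q_1}<1$. The
journal version of \cite{YZ} uses localized norms. For $b_1=0$, critical drifts
are treated by R\"ockner and Zhao \cite{RZ2} (constant $a$, $d\ge3$, $p<p_1$,
$q<q_1$) and by Krylov \cite{Kr} (variable $a$, Morrey drifts).

Our first result gives the exact range of \eqref{intro}. Let $p,q\in(1,\infty)$
and $q_1<\infty$. Then \eqref{intro} holds for all drifts with $\ell\in L^m$ and
$b_0\in L^{p_1}_{q_1}$ if and only if
\[
\frac1m\le\frac12+\frac1q,\qquad \frac d{p_1}+\frac2{q_1}\le1,\qquad
p\le p_1,\qquad q\le q_1,
\]
and two endpoint restrictions, stated in (A) and (B) below, are met. In
\cite{YZ}, following \cite{MPV}, $b_1$ is removed by the flow of a smooth
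approximation. For unbounded $\ell$ the resulting error terms are in general
not integrable enough in time. We replace the flow by the solution of the
semilinear heat equation $\partial_t\psi+\Delta\psi=b_1(t,\psi)$. This turns
$b_1$ into a drift bounded by the half-order integral of $\ell$, and the
counterexamples show that nothing is lost, except at $(m,p,q)=(1,2,2)$.

The second result concerns the transformation $\Phi_t=\Id+\phi_t$ of \cite{YZ},
where
\begin{equation}\label{zv}
(\partial_t+L)\phi=\lambda\phi-b_0,\qquad \phi_T=0.
\end{equation}
In the subcritical case $\Phi_t$ is invertible because $\|\nabla\phi\|_\infty<1$
for large $\lambda$. For critical drifts $\nabla\phi$ can be unbounded for every
$\lambda$, and it is remarked in \cite[Section 1.2]{RZ2} that the strategy of
constructing such a homeomorphism ``seems impossible to implement''. We prove
that $\Phi_t$ is nevertheless a homeomorphism for large $\lambda$. (When $m=1$,
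we put $b$ in place of $b_0$ in \eqref{zv}.) The reason is that on every ball
$\Phi_t$ is close to the identity after multiplication by an invertible matrix
depending on the ball. The proof is an iteration over scales in the style of
\cite{Ca}. The renormalization by matrices is borrowed from the transformation
theorem for harmonic splitting maps of Cheeger, Jiang and Naber \cite{CJN}.

Harnack inequalities in the sense of Wang \cite{W} were studied for singular
drifts in \cite{Shao,LLW,Hu,YZ,Ren}, always in the subcritical range. The
inequality of \cite{Ren} requires a large power, a Dini-type condition on
$\sigma$ and an extra constant. In \cite{YZ} the extra constant is removed if
$\frac d{p_1}+\frac2{q_1}<\frac12$ and $\sigma$ is H\"older continuous of order
greater than $\frac12$. Both papers also assume that $\nabla\sigma$ is suitably
integrable. We remove these restrictions and allow critical drifts. We do not
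treat the endpoint $(p_1,q_1)=(d,\infty)$, Morrey classes or localized norms.

Section 2 contains the parabolic estimates and the counterexamples. Krylov's
estimate and the transformation are in Section 3, and the Harnack inequality is
in Section 4.

We write $L^p_q(I)=L^q(I;L^p(\R^d))$ and omit $I=[0,T]$. The norm of $L^p(\R^d)$
is $\|\cdot\|_p$. The Sobolev--Slobodeckij spaces are denoted by $W^{\alpha,p}$
(H\"older spaces if $p=\infty$), and the Besov spaces by $B^s_{p,q}$. Matrices
are identified with linear maps, and $(u\circ\psi)(t,x)=u(t,\psi_t(x))$.
Constants $C$ may change from line to line.

\section{$L^p$-$L^q$ estimates for parabolic equations}

For $\lambda\ge0$ and a bounded measurable function $c$, consider
\begin{equation}\label{pde}
\partial_tu+\tr(a\nabla^2u)+(b_1+b_0)\cdot\nabla u+cu=\lambda u+f,
\qquad u(T)=u_T .
\end{equation}
The coefficients are measurable and satisfy the following conditions.
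\begin{description}
\item[(H1)] $a$ is symmetric, $\kappa_1\Id\le a\le\kappa_2\Id$ with
$\kappa_1>0$, and $a(t,\cdot)$ has a modulus of continuity independent of $t$.
\item[(H2)] $b_1(\cdot,0)\in L^1(0,T)$, and
$\ell(t):=\|\nabla b_1(t,\cdot)\|_\infty$ belongs to $L^m(0,T)$, where
$m\in[1,\infty]$.
\item[(H3)] $b_0$ is a finite sum of terms $b_{0,i}\in L^{p_i}_{q_i}$ with
$q_i<\infty$ and $\frac d{p_i}+\frac2{q_i}\le1$.
\end{description}

\begin{rem}
Bounded drifts satisfy (H3). The hypotheses also cover critical H\"older drifts.
Suppose that $b(\cdot,0)\in L^1$ and that the $\gamma$-H\"older seminorm $k(t)$
of $b(t,\cdot)$ lies in $L^{2/(1+\gamma)}$. Let $b_1(t,\cdot)$ be the
mollification of $b(t,\cdot)$ at scale $k(t)^{-1/(1+\gamma)}$. Then
$\ell\le Ck^{2/(1+\gamma)}\in L^1$ and $|b-b_1|\le Ck^{1/(1+\gamma)}\in L^2$.
\end{rem}

Let $\theta_{s,t}$ be the flow of $b_1$. It is bi-Lipschitz with constant
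$\Lambda=\exp\int_0^T\ell$. Let $\cW^p_q(I)$ be the space of
$v\in L^q(I;W^{2,p})$ with $\partial_tv\in L^p_q(I)$, with its natural norm. Let
$\cW^p_{q,b_1}(I)$ consist of those $u\in L^q(I;W^{2,p})$ for which
$t\mapsto u(t,\theta_{0,t}(\cdot))$ belongs to $W^{1,q}(I;L^p)$. The derivative
of this map is denoted by $(D_tu)(t,\theta_{0,t}(\cdot))$, and
$\partial_t+b_1\cdot\nabla$ in \eqref{pde} means $D_t$.

For $p,q\in(1,\infty)$ we introduce two conditions.
\begin{description}
\item[(A)] $\frac1m\le\frac12+\frac1q$. If $(m,q)=(1,2)$, then $p=2$.
\item[(B)] For each $i$, $p\le p_i$ and $q\le q_i$. If both $q=q_i$ and
$\frac d{p_i}+\frac2{q_i}=1$, then $0<\frac1p-\frac1{p_i}\le\frac1q$.
\end{description}

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}, {\rm(A)} and {\rm(B)}. Let $f\in L^p_q$ and
$u_T\in B^{2-2/q}_{p,q}$, and put
\[
\cN=\|f\|_{L^p_q}+\|u_T\|_{B^{2-2/q}_{p,q}}+\lambda^{1-1/q}\|u_T\|_p .
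\]
{\rm(1)} Equation \eqref{pde} has exactly one solution $u\in\cW^p_{q,b_1}$, and
\begin{equation}\label{est}
(1+\lambda)\|u\|_{L^p_q}+\|D_tu\|_{L^p_q}+\|\nabla^2u\|_{L^p_q}\le C\cN .
\end{equation}
{\rm(2)} Let $\alpha\in[0,2)$, $\tilde p\in[p,\infty]$, $\tilde q\in[q,\infty]$
and $0<\beta<\beta_0:=\frac12\big(2-\alpha+\frac d{\tilde p}+\frac2{\tilde q}
-\frac dp-\frac2q\big)$. Then
\begin{equation}\label{est2}
\|u\|_{L^{\tilde q}([0,T];W^{\alpha,\tilde p})}\le C(1+\lambda)^{-\beta}\cN .
\end{equation}
The constants do not depend on $\lambda$, $f$ or $u_T$.
\end{thm}

\begin{thm}\label{sharp}
Let $a=\Id$, $c=0$, $p,q\in(1,\infty)$, $m,p_1\in[1,\infty]$ and
$q_1\in[1,\infty)$. In each of the following cases there is a drift of the
stated form for which \eqref{est}, with $u_T=0$, fails for every $\lambda$ and
$C$:
\begin{enumerate}
\item[\rm(1)] {\rm(A)} fails; here $b_0=0$ and $b_1$ satisfies {\rm(H2)};
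\item[\rm(2)] $\frac d{p_1}+\frac2{q_1}>1$ or {\rm(B)} fails; here $b_1=0$ and
$b_0\in L^{p_1}_{q_1}$.
\end{enumerate}
\end{thm}

\begin{rem}
The range of \cite[Theorem 2.1]{YZ} is $m=\infty$, $q=q_1$, $p\le p_1$,
$\frac d{p_1}+\frac2{q_1}<1$. Unlike \cite{YZ}, we do not track the dependence
of $C$ on $b_0$. The last term of $\cN$ is needed already for the heat equation.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

Throughout, $I=[t_0,t_1]\subset[0,T]$. We use two known facts.

First, under (H1) and for all $p,q\in(1,\infty)$, $\lambda\ge0$, the problem
$\partial_tv+\tr(a\nabla^2v)=\lambda v+f$, $v(t_1)=0$, is uniquely solvable in
$\cW^p_q(I)$, and
\begin{equation}\label{base}
\|v\|_{(\lambda)}:=\|v\|_{\cW^p_q(I)}+\lambda\|v\|_{L^p_q(I)}
\le C\|f\|_{L^p_q(I)} .
\end{equation}
Here $C$ depends only on $d,p,q,T$ and the data in (H1), see
\cite[Theorems 1.2 and 5.4]{GV}.

Second, the traces of $\cW^p_q$ at a fixed time form the space $B^{2-2/q}_{p,q}$
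\cite[Section III.4.10]{Am}. If $\frac d{p_i}+\frac2q=1$ and
$\frac1r=\frac1p-\frac1{p_i}\ge0$, then the sharp embedding theorems of
\cite{ST} give
\begin{equation}\label{besov}
B^{2-2/q}_{p,q}\subset W^{1,r}\quad\text{if and only if}\quad q\le r<\infty .
\end{equation}

The change of variables is constructed in the next lemma. Put
\[
\omega(t)=\int_t^{t_1}(s-t)^{-1/2}\ell(s)\dd s,\qquad t\in I .
\]
By the weak-type estimate for fractional integrals,
$\|\omega\|_{L^{2,\infty}(I)}\le C\int_I\ell$.

\begin{lem}\label{flow}
Let $|I|\le\frac1{2d}$ and $\int_I\ell\le\frac14$. There is a family of
$C^1$-diffeomorphisms $\psi_t$ of $\R^d$ with
$\partial_t\psi+\Delta\psi=b_1(t,\psi)$ on $I$, $\psi_{t_1}=\Id$, and
\[
\|\nabla\psi_t-\Id\|_\infty\le2\int_I\ell,\qquad
\|\nabla^2\psi_t\|_\infty\le C\omega(t).
\]
The functions $\psi$ and $\nabla\psi$ are jointly continuous, and
$\nabla^2\psi_t$ is continuous whenever $\omega(t)<\infty$.
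\end{lem}

\begin{proof}
Consider continuous maps $\psi$ with $\|\nabla\psi_t\|_\infty\le2$, with the
distance given by $\sup_{t,x}|\psi_t(x)|/(1+|x|)$. Since
$e^{s\Delta}(1+|x|)\le2(1+|x|)$ for $s\le\frac1{2d}$, the right-hand side of
\[
\psi_t=\Id-\int_t^{t_1}e^{(s-t)\Delta}\big[b_1(s,\psi_s(\cdot))\big]\dd s
\]
is a contraction of this complete metric space. For its fixed point,
\begin{equation}\label{gradpsi}
\nabla\psi_t=\Id-\int_t^{t_1}e^{(s-t)\Delta}F_s\dd s,\qquad
\|F_s\|_\infty\le2\ell(s).
\end{equation}
All assertions follow from
$\|\nabla e^{s\Delta}F\|_\infty\le Cs^{-1/2}\|F\|_\infty$ and dominated
convergence.
\end{proof}

\begin{lem}\label{small}
Assume {\rm(A)}, {\rm(B)} and $(m,q)\ne(1,2)$. There is a function
$\ep(h)$, tending to $0$ as $h\to0$, such that for $v\in\cW^p_q(I)$ with
$v(t_1)=0$,
\[
\big\|(\omega+|b_0\circ\psi|)\nabla v\big\|_{L^p_q(I)}
\le\ep(|I|)\|v\|_{\cW^p_q(I)} .
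\]
Without the condition $v(t_1)=0$, this holds with a constant depending on $I$.
\end{lem}

\begin{proof}
Let $F(s)=\|(\partial_s+\Delta)v(s)\|_p$. For $r\in[p,\infty]$, Duhamel's
formula gives
\begin{equation}\label{duh}
\|\nabla v(t)\|_r\le C\int_t^{t_1}
(s-t)^{-\frac12-\frac d2(\frac1p-\frac1r)}F(s)\dd s .
\end{equation}
Put $\frac1r=\frac1p-\frac1{p_i}$ and $\frac1k=\frac1q-\frac1{q_i}$. Then
$\|\nabla v\|_{L^r_k(I)}\le C\|v\|_{\cW^p_q(I)}$ with $C$ independent of $I$. If
$\frac d{p_i}+\frac2{q_i}<1$, this follows from \eqref{duh} and Young's
inequality. In the critical case it follows from the
Hardy--Littlewood--Sobolev (HLS) inequality if $q<q_i$, and from the trace
theorem and \eqref{besov} if $q=q_i$. H\"older's inequality now handles
$b_{0,i}\circ\psi$, because $\|b_{0,i}\|_{L^{p_i}_{q_i}(I)}\to0$ uniformly as
$|I|\to0$.

For $\omega$ we use \eqref{duh} with $r=p$. If $q<2$, then $\|\nabla v\|_p$ lies
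in the Lorentz space $L^{k,q}(I)$ with $\frac1k=\frac1q-\frac12$, and
$L^{2,\infty}\cdot L^{k,q}\subset L^q$, see \cite{ON}. If $q>2$, then
$\|\nabla v\|_p$ is bounded, and
$\|\omega\|_{L^q(I)}\le C\|\ell\|_{L^{2q/(q+2)}(I)}$ by HLS. If $q=2$, we may
assume $1<m<2$. Then $\|\nabla v\|_p$ lies in $L^k(I)$ for all $k<\infty$, and
$\|\omega\|_{L^{2m/(2-m)}(I)}\le C\|\ell\|_{L^m(I)}$ with $\frac{2m}{2-m}>2$. In
each case the norm of $\omega$ tends to zero with $|I|$.

If $v(t_1)\ne0$, reflect $v$ across $t_1$ and multiply by a cutoff in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Steps 1--3 we assume $(m,q)\ne(1,2)$.

\emph{Step 1: the transformed equation.} Mollification gives the following chain
rule. If $w\in W^{1,1}(I;L^p_{\rm loc})\cap L^k(I;W^{1,p})$ and $\chi_t$ are
uniformly bi-Lipschitz with $\partial_t\chi\in L^{k'}(I;L^\infty_{\rm loc})$,
then
\[
\partial_t(w\circ\chi)=(\partial_tw)\circ\chi
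+\partial_t\chi\cdot(\nabla w)\circ\chi .
\]
We use it for $\chi_t=\psi_t^{-1}\circ\theta_{0,t}$ and for its inverse, with
$k=2q$. This is allowed: $\partial_t\chi=[(\nabla\psi)^{-1}\Delta\psi]\circ\chi$
is bounded by $C\omega\in L^{k'}$, and both $\cW^p_q(I)$ and $\cW^p_{q,b_1}(I)$
lie in $L^\infty(I;L^p)\cap L^q(I;W^{2,p})\subset L^{2q}(I;W^{1,p})$. Thus, for
$v=u\circ\psi$, equation \eqref{pde} becomes
\begin{equation}\label{pdev}
\partial_tv+\tr(\bar a\nabla^2v)+\bar b\cdot\nabla v+(c\circ\psi)v
=\lambda v+f\circ\psi,
\end{equation}
where
\[
\bar a=(\nabla\psi)^{-1}(a\circ\psi)[(\nabla\psi)^{-1}]^*,\qquad
\bar b=(\nabla\psi)^{-1}\Big(b_0\circ\psi+\Delta\psi
-\sum_{j,l}\bar a^{jl}\partial_j\partial_l\psi\Big).
\]
In particular $|\bar b|\le C(\omega+|b_0\circ\psi|)$. Moreover,
\begin{equation}\label{back}
\|D_tu(t)\|_p+\|\nabla^2u(t)\|_p\le C\big(\|\partial_tv(t)\|_p
+\|\nabla^2v(t)\|_p+\omega(t)\|\nabla v(t)\|_p\big).
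\end{equation}

\emph{Step 2: proof of (1).} The matrix $a\circ\psi$ satisfies (H1) uniformly in
$I$, and $|\bar a-a\circ\psi|\le C\int_I\ell$. By \eqref{base}, Lemma
\ref{small} and a Neumann series, there is $h>0$, independent of $\lambda$, with
the following property. If $|I|\le2h$, then \eqref{pdev} with $v(t_1)=0$ is
uniquely solvable in $\cW^p_q(I)$, and
$\|v\|_{(\lambda)}\le C\|f\|_{L^p_q(I)}$. When $t_1=T$, the terminal value is
handled by subtracting $V=e^{(T-t)(\Delta-\lambda)}u_T$, for which
$\|V\|_{(\lambda)}\le C\cN$. By \eqref{back} and Lemma \ref{small},
$u=v\circ\psi^{-1}$ solves \eqref{pde} on $I$ and satisfies \eqref{est} there.

Conversely, if $u\in\cW^p_{q,b_1}(I)$, Step 1 shows that
$u\circ\psi\in\cW^p_{q_*}(I)$ whenever $\frac12+\frac1{2q}<\frac1{q_*}<1$. The
pair $(p,q_*)$ satisfies (A) and (B), and $q_*<2$. This gives uniqueness on
short intervals, hence on every interval.

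Suppose that $u$ has been constructed on $[s,T]$, with $s\le T-h$. Take a smooth
function $\zeta(t)$ equal to $1$ for $t\le s+h/2$ and to $0$ for $t\ge s+h$.
Solve the equation on $[(s-h)^+,s+h]$ with right-hand side $\zeta f+\zeta'u$ in
place of $f$ and zero terminal value. By uniqueness the solution equals
$\zeta u$ on $[s,s+h]$, so it extends $u$ to the left. Finitely many steps prove
(1).

\emph{Step 3: proof of (2).} It suffices to work on one of these intervals,
where $\|v\|_{(\lambda)}\le C\cN$. After reflection and cutoff, Duhamel's
formula for $\Delta-\lambda$ and Young's inequality give
\begin{equation}\label{embv}
\|v\|_{L^{\tilde q}(I;W^{\alpha,\tilde p})}\le C(1+\lambda)^{-\beta_0}\cN .
\end{equation}
For $\alpha\le1$ this proves \eqref{est2}, since $\psi_t$ is bi-Lipschitz. For
$\alpha>1$ and small $\ep>0$, the product estimate gives
\[
\|u(t)\|_{W^{\alpha,\tilde p}}\le C\|v(t)\|_{W^{\alpha,\tilde p}}
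+C\|\nabla\psi_t\|_{W^{\alpha-1+\ep,\infty}}\|\nabla v(t)\|_{\tilde p}.
\]
By \eqref{gradpsi} and Young's inequality, the factor containing $\psi$ lies in
$L^k(I)$ if $\frac1k>\frac1m-1+\frac{\alpha-1+\ep}2$. We may take
$\frac1k=\min\{\frac1{\tilde q},\frac{\alpha-1}2+\ep\}$, because $\beta_0>0$ and
(A) imply
\[
\tfrac1{\tilde q}>\tfrac1q-1+\tfrac\alpha2\ge\tfrac1m-1+\tfrac{\alpha-1}2 .
\]
Now apply \eqref{embv} to $\nabla v$ with time exponent
$(\frac1{\tilde q}-\frac1k)^{-1}$. The resulting decay exponent is
$\beta_0+\frac{\alpha-1}2-\frac1k\ge\beta_0-\ep$.

\emph{Step 4: the case $(m,p,q)=(1,2,2)$.} Uniqueness and (2) follow from the
case $q<2$. For existence, replace $b_1$ by
$b_11_{\{\ell+|b_1(\cdot,0)|\le n\}}$ and let $u_n$ be the solution given by
Step 2. Multiply its equation by $\Delta u_n-u_n$ and integrate; a spatial
cutoff justifies the integrations by parts. The term with $b_1$ is bounded by
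$C\ell\|u_n\|_{W^{1,2}}^2$. We also use G\aa rding's inequality and the
Gagliardo--Nirenberg inequality:
\[
\int\tr(a\nabla^2w)\Delta w\ge\frac{\kappa_1}2\|\Delta w\|_2^2-C\|w\|_2^2,\qquad
\|b_{0,i}\cdot\nabla w\|_2\le C\|b_{0,i}\|_{p_i}
\|\nabla w\|_2^{1-\frac d{p_i}}\|\Delta w\|_2^{\frac d{p_i}} .
\]
This yields
\[
-\frac{\mathrm d}{\mathrm dt}\|u_n\|_{W^{1,2}}^2+C^{-1}\|\Delta u_n\|_2^2
\le C\Big(1+\ell+\sum_i\|b_{0,i}\|_{p_i}^{q_i}\Big)\|u_n\|_{W^{1,2}}^2
+C\|f\|_2^2 .
\]
By Gronwall's lemma, $u_n$ is bounded by $C\cN$ in
$L^\infty(W^{1,2})\cap L^2(W^{2,2})$, and so is $b_0\cdot\nabla u_n$ in $L^2_2$.
A weak limit $u$ solves \eqref{pde} in distributions. The chain rule with
$k=\infty$ shows that $u\in\cW^2_{2,b_1}$ and
$\|D_tu-\lambda u\|_{L^2_2}\le C\cN$. Integrating this ordinary differential
equation along $\theta$ gives \eqref{est}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

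Multiplication by an exponential in $t$ reduces the problem to $\lambda=0$. It
suffices to find, for every small $\ep>0$, pairs $(b,u)$ with compact support in
$x$ and $u(T)=0$, such that the relevant norm of $b$ is at most $C\ep$ and the
ratio of the two sides of \eqref{est} is arbitrarily large. Indeed, we can then
translate a sequence of such pairs so that their supports are disjoint, and add
the drifts. Below, constants in $\gtrsim$ may depend on $\ep$.

Let $t_*=T/2$ and let $0\ne\zeta\in C_c^\infty(\{|x|<1\})$. Fix
$U\in C_c^\infty((0,T)\times\R^d)$ with $U=x_1$ for $|x|<1$ and $t$ near $t_*$.
For $N\ge1$, small $h$, and $k=h^{-\nu}1_{[t_*,t_*+h]}$ with $0\le\nu\le1$, put
\[
B=\frac\ep N\zeta(x)\sin(Nx_1),\quad w(t)=\int_t^\infty e^{-N^2(s-t)}k(s)\dd s,
\quad u=U+wB,\quad b=\frac{kB}{\partial_1u}e_1 .
\]
Then $0\le w\le1$, and $\partial_1u\ge\frac12$ on the support of $kB$. Hence
$|b|+|\nabla b|\le C\ep k$. Since $w'=N^2w-k$,
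\[
f:=\partial_tu+\Delta u+b\cdot\nabla u=(\partial_t+\Delta)U+w(\Delta+N^2)B,
\qquad\|f(t)\|_p\le Ce^{-|t-t_*|}\quad(t\in\R),
\]
uniformly in $N$ and $h$. For $t$ near $t_*$ we have
$\|\nabla^2u(t)\|_p\gtrsim Nw(t)$.

\emph{Case $\frac1m>\frac12+\frac1q$.} Take $\nu=\frac1m$ and $h=N^{-2}$. Then
$w\gtrsim h^{1-1/m}$ on $[t_*-h,t_*]$. Therefore
$\|\nabla^2u\|_{L^p_q}\gtrsim N^{2/m-1-2/q}\to\infty$.

\emph{Case $(m,q)=(1,2)$, $p>2$.} Take $\nu=1$ and $h=4^{-J}$. Add disjoint
translates of the pairs with $N=2^j$, $1\le j\le J$. Then
$\|\ell\|_{L^1}\le C\ep$ and $\|f\|_{L^p_2}\le CJ^{1/p}$. For large $j\le J$ we
have $\|\nabla^2u(t)\|_p\gtrsim2^j$ on $[t_*-4^{-j},t_*]$. So
$\|\nabla^2u\|_{L^p_2}\gtrsim J^{1/2}$.

\emph{Case $(m,q)=(1,2)$, $p<2$.} For $1\le j\le J$, take the pair with $\nu=1$,
$N=2^{2J-j}$, $h=N^{-2}$, and rescale it to
\[
2^jb(t_*+4^j(t-t_*),2^jx),\qquad 2^{j(d/p-1)}u(t_*+4^j(t-t_*),2^jx).
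\]
Add disjoint translates of these pairs. Then
$\ell\le C\ep16^J1_{[t_*,t_*+16^{-J}]}$, and
\[
\|f(t)\|_p\le C\sum_{j\le J}2^je^{-4^j|t-t_*|}\le C\min\{2^J,|t-t_*|^{-1/2}\}.
\]
Thus $\|f\|_{L^p_2}\le CJ^{1/2}$. On $[t_*-16^{-J},t_*]$ we have
$\|\nabla^2u(t)\|_p\gtrsim4^JJ^{1/p}$. So
$\|\nabla^2u\|_{L^p_2}\gtrsim J^{1/p}$. This proves (1).

\emph{Case $q_1<q$.} Take $N=1$ and $\nu=1/q_1$. Then
$\|b\|_{L^{p_1}_{q_1}}\le C\ep$, whereas
$\|\partial_tu\|_{L^p_q([t_*,t_*+h])}\gtrsim h^{1/q-\nu}\to\infty$ as $h\to0$.

\emph{Case $\frac d{p_1}+\frac2{q_1}>1$.} With $N=\nu=1$ and small $h$, the
ratio $\|\partial_tu\|_{L^p_q([t_*,t_*+h])}/\|f\|_{L^p_q(\R)}$ is as large as we
wish. Parabolic rescaling about $(t_*,0)$ by a factor $R\to\infty$ preserves
this ratio and multiplies the norm of $b$ by $R^{1-d/p_1-2/q_1}\to0$.

\emph{Case $d<p_1<p$.} Now let $0\ne w\in C_c^\infty(\R)$ be supported near
$t_*$. Put $B=\ep R^{d/p_1-2}\zeta(Rx)$, $u=U+wB$ and
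$b=-w\Delta B\,e_1/\partial_1u$. As $R\to\infty$, we have
$\|b\|_{L^{p_1}_{q_1}}\le C\ep$, and $f=(\partial_t+\Delta)U+w'B$ stays bounded.
But $\|\nabla^2u\|_{L^p_q}\gtrsim R^{d/p_1-d/p}$.

\emph{The remaining case.} Here $q=q_1$, $p\le p_1$,
$\frac d{p_1}+\frac2q=1$, and the embedding \eqref{besov} fails. So for any $M$
there is a new function $U\in C_c^\infty((0,T)\times\R^d)$ with
$\|U\|_{\cW^p_q}\le1$ and $\|\partial_1U(t_*)\|_r>M$. Choose
$g\in C_c^\infty(\{\partial_1U(t_*)\ne0\})$ with $\|g\|_{p_1}\le\ep$ such that
$B=g\,\partial_1U(t_*)$ satisfies $\|B\|_p\ge\ep M$. Let $\nu=1/q$,
$w(t)=\int_t^Tk$, $u=U+wB$ and $b=kBe_1/\partial_1u$. As $h\to0$, $w\to0$
uniformly. Hence, for small $h$, $\|b\|_{L^{p_1}_q}\le2\ep$ and
$f=(\partial_t+\Delta)U+w\Delta B$ has norm at most $C$. On the other hand,
$\|\partial_tu\|_{L^p_q}\ge\ep M-1$. \qed

\section{Krylov's estimate and Zvonkin's transformation}

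From now on we assume (H1)--(H3) with $a=\frac12\sigma\sigma^*$. For $t>T$ we
set $a=\kappa_1\Id$ and $b=0$. A weak solution of \eqref{sde} is required to
satisfy $\int|b(t,X_t)|\dd t<\infty$ a.s. As only laws matter, we may take
$\sigma=\sqrt{2a}$. The following theorem supplies the process we need; see
\cite{RZ1,Kr} for results of this type when $b_1=0$.

\begin{thm}\label{kry}
For every $(s,x)$, equation \eqref{sde} has a weak solution $X^{s,x}$ starting
from $x$ at time $s$. It is unique in law and strong Markov. If $(p,q)$
satisfies {\rm(A)}, {\rm(B)} and $\frac dp+\frac2q<2$, then
\[
\sup_{s,x}\E\int_s^T|f(\tau,X^{s,x}_\tau)|\dd\tau\le C\|f\|_{L^p_q}.
\]
Moreover, if $u$ solves \eqref{pde} with $c=0$, then
$u(t,X_t^{s,x})-\int_s^t(\lambda u+f)(\tau,X_\tau^{s,x})\dd\tau$ is a
martingale.
\end{thm}

Such pairs exist: take a finite $p\in(d,\min_ip_i]$ and $q<2$ close to $2$. We
write $P^x_{s,t}$ for the law of $X^{s,x}_t$, and $P_{s,t}f(x)=P^x_{s,t}(f)$.
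Let $g=b$ or, provided that $m>1$, let $g=b_0$. Define
\begin{equation}\label{Phi}
\phi_s(x)=\E\int_s^Te^{-\lambda(\tau-s)}g(\tau,X^{s,x}_\tau)\dd\tau,\qquad
\Phi_s=\Id+\phi_s .
\end{equation}
If $g=b_0\in L^{p_1}_{q_1}$ with $p_1<\infty$, Theorem \ref{kry} shows that
$\phi$ is the solution of \eqref{zv} given by Theorem \ref{main}. In that case
$\Phi$ is the transformation of \cite{YZ}.

\begin{thm}\label{homeo}
For all sufficiently large $\lambda$, each $\Phi_t$ is a homeomorphism of
$\R^d$. For every $\alpha\in(0,1)$ there is $C$, independent of $t$, such that
\begin{align*}
C^{-1}|x-y|^{1/\alpha}&\le|\Phi_t(x)-\Phi_t(y)|\le C|x-y|^\alpha
&&\text{if }|x-y|\le\lambda^{-1/2},\\
\tfrac12|x-y|&\le|\Phi_t(x)-\Phi_t(y)|\le\tfrac32|x-y|
&&\text{if }|x-y|\ge\lambda^{-1/2}.
\end{align*}
The process $Y_t=\Phi_t(X^{s,x}_t)$ is the sum of a martingale and
$\int_s^t(b-g+\lambda\phi)(\tau,\Phi_\tau^{-1}(Y_\tau))\dd\tau$.
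\end{thm}

Both the regularity and the range of exponents are optimal.

\begin{prop}\label{ex}
Let $a=\Id$ and $b_1=0$.\\
{\rm(1)} There is a drift $b_0$, belonging to every $L^{p_1}_{q_1}$ with
$\frac d{p_1}+\frac2{q_1}=1$ and $q_1<\infty$, such that $\Phi_0$ is not
Lipschitz for any $\lambda>0$.\\
{\rm(2)} Let $d\ge2$ and $\frac d{p_1}+\frac2{q_1}>1$. There is
$b_0\in L^{p_1}_{q_1}$, smooth and bounded on $[s,T]\times\R^d$ for every $s>0$,
such that for every $\lambda>0$ some $\Phi_s$, $s>0$, is not injective.
\end{prop}

\subsection{Proof of Theorem \ref{kry}}

The first lemma is a variant of the mixed-norm Aleksandrov estimates in
\cite[Chapter 1]{Kr}; for additive noise compare \cite{BG}.

\begin{lem}\label{ito}
Let $\dd X_t=\xi_t\dd t+\sigma(t,X_t)\dd W_t$ on $[s,s+r^2]$, where $r\le1$ and
$\xi$ is progressively measurable. Let $\varsigma\in[s,s+r^2]$ be a stopping
time. If $p,q\in(1,\infty)$ and $\frac dp+\frac1q<1$, then
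\[
\E\int_s^\varsigma|f(t,X_t)|\dd t\le Cr^{1-\frac dp-\frac2q}
\Big(r+\E\int_s^\varsigma|\xi_t|\dd t\Big)\|f\|_{L^p_q([s,s+r^2])},
\]
where $C$ depends only on $d,p,q$ and the data in {\rm(H1)}.
\end{lem}

\begin{proof}
By scaling and approximation, let $s=0$, $r=1$, and let $f\ge0$ be bounded, with
compact support and norm $1$. Let $f_0$ be the part of $f$ where
$\|f(t)\|_p\le1$, and $f_k$, $k\ge1$, the part where
$2^{k-1}<\|f(t)\|_p\le2^k$. Then $\|f_k\|_{L^p_\rho}\le C2^{k(1-q/\rho)}$ for
all $\rho>1$. Solve
\[
\partial_tu_k+\tr(a\nabla^2u_k)=\lambda_ku_k-f_k,\qquad u_k(1)=0,\qquad
\lambda_k=4^{qk}.
\]
It\^o's formula holds for functions in $\cW^n_n$, $n>d+2$, along non-degenerate
It\^o processes with bounded diffusion and integrable drift. This follows from
the classical Krylov estimate \cite[Lemma 3.1]{GM}. Therefore
\[
\E\int_0^\varsigma f_k(t,X_t)\dd t\le\|u_k\|_{L^\infty(W^{1,\infty})}
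\Big(2+\E\int_0^\varsigma|\xi_t|\dd t\Big)+\lambda_k\|u_k\|_{L^1(L^\infty)} .
\]
Apply \eqref{est2} with time exponent $\rho$, large for the first norm and close
to $1$ for the second. For any $\ep>0$, both
$\|u_k\|_{L^\infty(W^{1,\infty})}$ and $\lambda_k\|u_k\|_{L^1(L^\infty)}$ are at
most $C2^{k(1-q+qd/p+\ep)}$. Since $1-q+qd/p<0$, we can sum over $k$.
\end{proof}

Put $G^x_{s,t}=\int_s^t\sigma(\tau,\theta_{s,\tau}x)\dd W_\tau$. This is a
centred Gaussian vector with covariance between $2\kappa_1(t-s)\Id$ and
$2\kappa_2(t-s)\Id$.

\begin{lem}\label{gauss}
There are $r_*,c_*>0$ and a nondecreasing function $\delta\le1$ with
$\delta(0+)=0$ such that, for $r=\sqrt{t-s}\le r_*$, every $x$, and every weak
solution of \eqref{sde} with $X_s=y$,
\begin{gather}
\Big\|\int_s^t|b_0(\tau,X_\tau)|\dd\tau\Big\|_{L^2(\PP)}\le\delta(r)r,
\label{g1}\\
\E\exp\Big(c_*r^{-2}\sup_{s\le\tau\le t}|X_\tau-\theta_{s,\tau}y|^2\Big)\le2,
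\label{g2}\\
\big\|X_t-\theta_{s,t}x-(y-x)-G^x_{s,t}\big\|_{L^2(\PP)}\le\delta(r)(r+|y-x|).
\label{g3}
\end{gather}
\end{lem}

\begin{proof}
Let $A_\tau=\int_s^\tau|b_0(\cdot,X)|$ and let $M$ be the martingale part of
$X$. By Gronwall's lemma,
\begin{equation}\label{gron}
|X_\tau-\theta_{s,\tau}y|\le\Lambda\Big(A_\tau+\sup_{[s,\tau]}|M|\Big).
\end{equation}
Let $\varsigma$ be the first time when $A$ reaches $n$, capped at $t$. The drift
$\xi$ of $X_\tau-\theta_{s,\tau}y$ satisfies
$\E\int_s^\varsigma|\xi|\le C(r+\E A_\varsigma)$. Time-dependent translations
preserve (H1) and the norms of $b_{0,i}$. So Lemma \ref{ito}, or H\"older's
inequality if $p_i=\infty$, gives
\[
\E A_\varsigma\le C\sum_i\|b_{0,i}\|_{L^{p_i}_{q_i}([s,t])}(r+\E A_\varsigma).
\]
For small $r$ we absorb the last term and let $n\to\infty$. Applied to regular
conditional laws, this gives
$\E(A_{\tau'}-A_\tau\mid\mathcal F_\tau)\le\delta_0(r)\sqrt{\tau'-\tau}$, where
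$\delta_0\le1$ and $\delta_0(0+)=0$. Khasminskii's lemma yields \eqref{g1}.
Applied on $\lceil4\mu^2r^2\rceil$ equal subintervals, it also yields
$\E e^{\mu A_t}\le2^{1+4\mu^2r^2}$ for $\mu>0$. With \eqref{gron}, this proves
\eqref{g2}.

The vector in \eqref{g3} equals
\[
\int_s^t\big[b_0(\tau,X_\tau)+b_1(\tau,X_\tau)-b_1(\tau,\theta_{s,\tau}x)\big]
\dd\tau+\int_s^t\big[\sigma(\tau,X_\tau)-\sigma(\tau,\theta_{s,\tau}x)\big]
\dd W_\tau .
\]
Here $\|X_\tau-\theta_{s,\tau}x\|_{L^2(\PP)}\le C(r+|y-x|)$. If $\varpi$ is the
modulus of continuity of $\sigma$, then
$|\sigma(\tau,z)-\sigma(\tau,z')|\le\varpi(\sqrt r)+C|z-z'|/\sqrt r$. This gives
\eqref{g3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kry}]
For the drifts $b_1+b_01_{\{|b_0|\le n\}}$, weak solutions exist by the theorems
of Skorokhod and Girsanov. Lemmas \ref{ito} and \ref{gauss} hold uniformly in
$n$. So the laws are tight by \eqref{g2}. Lemma \ref{ito} lets us approximate
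$b_0$ locally by continuous functions, uniformly in $n$, and hence pass to the
limit. This proves existence.

Let $X$ be any weak solution starting at $(s,x)$. Lowering $q$ slightly, we may
assume $(m,q)\ne(1,2)$. Let $I=[s,t_1]$ be short and put
$\bar X_t=\psi_t^{-1}(X_t)$. The regularity in Lemma \ref{flow} suffices for
It\^o's formula, so $\bar X$ has coefficients $\bar a$ and $\bar b$. By Lemmas
\ref{ito} and \ref{gauss}, there are $\kappa\in(1,2)$ and a large $\rho>d+2$,
depending only on $d$ and the exponents in (H3), such that
\begin{equation}\label{int}
\E\int_I|\bar b(t,\bar X_t)|^\kappa\dd t<\infty,\qquad
\E\int_I|F(t,\bar X_t)|^{\kappa'}\dd t\le C\|F\|_{L^\rho_\rho(I)}^{\kappa'} .
\end{equation}
Let $f$ and $\varphi$ be smooth with compact support, and put
$\bar b^n=\bar b1_{\{|\bar b|\le n\}}$. Let
$v_n\in\cW^\rho_\rho(I)\cap\cW^p_q(I)$ solve
\[
\partial_tv_n+\tr(\bar a\nabla^2v_n)+\bar b^n\cdot\nabla v_n=f,\qquad
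v_n(t_1)=\varphi .
\]
We claim that $\nabla v_n$ is bounded in $L^\rho_\rho(I)$. Let $\cR$ be the
inverse of $\partial_t+\tr(\bar a\nabla^2)$ with zero terminal value, so that
$v_n=v_0-\cR(\bar b^n\cdot\nabla v_n)$. On short intervals, \eqref{base} holds
for $\bar a$ and any given finite set of exponents. By \eqref{duh} and HLS,
$\nabla\cR$ maps $L^{\hat p}_{\hat q}$ to $L^\rho_\rho$ for
$\frac1{\hat p}=\frac1\rho+\frac1{p_i}$ and
$\frac1{\hat q}=\frac1\rho+\frac1{q_i}$. The same argument and real
interpolation show that it maps $L^{\hat q,\rho}(I;L^\rho)$ to $L^\rho_\rho$ for
$\frac1{\hat q}=\frac1\rho+\frac12$. By H\"older's inequality,
\[
\|\nabla\cR(\bar b^n\cdot\nabla v_n)\|_{L^\rho_\rho}\le C\Big(
\|\omega\|_{L^{2,\infty}(I)}+\sum_i\|b_{0,i}\|_{L^{p_i}_{q_i}(I)}\Big)
\|\nabla v_n\|_{L^\rho_\rho}\le\tfrac12\|\nabla v_n\|_{L^\rho_\rho}
\]
if $I$ is short. This proves the claim.

Let $v$ be the solution with $\bar b$ in place of $\bar b^n$. Then
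$\|v_n-v\|_{\cW^p_q}\le C\|(\bar b-\bar b^n)\cdot\nabla v\|_{L^p_q}\to0$. Since
$\frac dp+\frac2q<2$, the convergence is uniform. Apply It\^o's formula to
$v_n(t,\bar X_t)$. The error $\E\int_I(\bar b-\bar b^n)\cdot\nabla v_n$ tends to
zero by \eqref{int} and the claim. Hence
\begin{equation}\label{fk}
v(s,\bar X_s)=\E\Big[\varphi(X_{t_1})-\int_If(t,\bar X_t)\dd t\Big].
\end{equation}
So the law of $X_{t_1}$ is determined whenever $t_1-s$ is less than a fixed
constant. Uniqueness in law and the strong Markov property follow as in
\cite[Section 6.2]{SV}.

Taking $\varphi=0$ in \eqref{fk} gives Krylov's estimate on $I$, and the Markov
property extends it to $[s,T]$. By density, \eqref{fk} holds for all
$f\in L^p_q$ and $\varphi\in B^{2-2/q}_{p,q}$. The last assertion follows by
splitting $u$ with a partition of unity in time.
\end{proof}

\subsection{Proof of Theorem \ref{homeo}}

\begin{lem}\label{hold}
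For $\alpha\in(0,1)$ and $0<t-s\le r_*^2$,
\[
\|P^x_{s,t}-P^y_{s,t}\|_{\rm var}\le C_\alpha\big(|x-y|/\sqrt{t-s}\big)^\alpha .
\]
\end{lem}

\begin{proof}
Let $\eta\in(0,1)$ and $r=|x-y|/\eta\le r_*$. Under a maximal coupling of the
laws of $G^x_{\tau,\tau+r^2}$ and $G^x_{\tau,\tau+r^2}+y-x$, the $\alpha$-th
moment of the difference is at most $C\eta r^\alpha$. Gluing this coupling with
the two couplings in \eqref{g3}, we get a coupling $(X,X')$ of
$P^x_{\tau,\tau+r^2}$ and $P^y_{\tau,\tau+r^2}$ with
\begin{equation}\label{coup}
\E|X-X'|^\alpha\le C(\eta+\delta(r)^\alpha)r^\alpha\le\tfrac14|x-y|^\alpha .
\end{equation}
For the last inequality we fix $\eta$ small and then require $r\le r_\alpha$,
with $r_\alpha$ small.

Let $f\in C_c^\infty$ with $|f|\le1$, and let $\ep>0$. Let $K\ge0$ be the least
constant such that
\[
|P_{\tau,t}f(x)-P_{\tau,t}f(y)|\le\ep+K\big(|x-y|/\sqrt{t-\tau}\big)^\alpha
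\qquad\text{for all }x,y\text{ and }\tau\in[s,t).
\]
It is finite, since $P_{\tau,t}f$ is uniformly H\"older continuous by Theorem
\ref{kry} and \eqref{est2}. If $r\le r_\alpha$ and $r^2\le(t-\tau)/2$, the
Markov property and \eqref{coup} give the inequality with $K/2$. Otherwise
$|x-y|/\sqrt{t-\tau}$ is bounded below, and the inequality holds with a constant
$C_\alpha$. So $K\le\max\{K/2,C_\alpha\}$, and we let $\ep\to0$.
\end{proof}

For $F:\R^d\to\R^d$ define the seminorm
\[
[F]_{x,r}=\sup_{y\in\R^d}\frac{|F(y)-F(x)|}{r+r^{-1/2}|y-x|^{3/2}} .
\]
The denominator is at least $\max\{r,|y-x|\}$.

\begin{lem}\label{flat}
There are $\eta\in(0,1)$ and $C_0,r_{**}>0$ with the following property. If
$r=\sqrt{t-s}\le r_{**}$ and $F$ is measurable with
$[F]_{\theta_{s,t}x,r}\le1$, then there is a matrix $\Gamma$ with
$\|\Gamma\|\le C_0$ and $[P_{s,t}F-\Gamma]_{x,\eta r}\le\frac14$.
\end{lem}

\begin{proof}
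We may assume $F(\theta_{s,t}x)=0$. Put $s'=\frac{s+t}2$ and define probability
measures $\nu_y$ and a function $H$ by
\[
\nu_y(f)=\E\,P_{s',t}f\big(\theta_{s,s'}x+y-x+G^x_{s,s'}\big),\qquad
H(y)=\nu_y(F).
\]
By \eqref{g2}, $|P_{s',t}F(z)|\le C(r+r^{-1/2}|z-\theta_{s,s'}x|^{3/2})$.
Differentiating the Gaussian density, we find $|\nabla H|\le C_0$ and
$|\nabla^2H|\le C/r$ on $\{|y-x|\le r\}$.

For such $y$, Lemma \ref{hold} with $\alpha=\frac12$ and \eqref{g3} give
$\|P^y_{s,t}-\nu_y\|_{\rm var}\le C\delta(r)^{1/2}$. The integral of $|F|^{4/3}$
under either measure is at most $Cr^{4/3}$. By H\"older's inequality,
$|P_{s,t}F(y)-H(y)|\le C\delta(r)^{1/8}r$. With $\Gamma=\nabla H(x)$, we obtain
\[
|P_{s,t}F(y)-P_{s,t}F(x)-\Gamma(y-x)|
\le C\delta(r)^{1/8}r+Cr^{-1/2}|y-x|^{3/2}.
\]
For $|y-x|>r$ this bound follows directly from \eqref{g2}. Thus
$[P_{s,t}F-\Gamma]_{x,\eta r}\le C\delta(r)^{1/8}/\eta+C\eta^{1/2}$. Choose
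first $\eta$ and then $r_{**}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homeo}]
Put $Z=b-g+\lambda\phi$. By the Markov property,
$\Phi_t(X_t)-\int_s^tZ_\tau(X_\tau)\dd\tau$ is a martingale. This gives the last
assertion once $\Phi_t$ is known to be invertible. It also gives
\begin{equation}\label{rep}
\Phi_s=P_{s,t}\Phi_t-E_{s,t},\qquad E_{s,t}=\int_s^tP_{s,\tau}Z_\tau\dd\tau .
\end{equation}
Let $r_k=\eta^k\lambda^{-1/2}$, with $\eta$ from Lemma \ref{flat}. We denote by
$\ep_\lambda$ quantities that tend to zero as $\lambda\to\infty$ and do not
depend on $s,x,y,k$.

\emph{Step 1: large distances.} Split the integral in \eqref{Phi} into
intervals of length $r_0^2$, numbered by $j\ge0$. On the $j$-th interval the
weight is at most $e^{-j}$. By \eqref{g1} and \eqref{gron}, on this interval
$\E\int|b_0|\le\delta(r_0)r_0$ and
$\E|X^{s,x}_\tau-\theta_{s,\tau}x|\le C(1+j)r_0$. Since
$\sup_s\int_s^{s+r_0^2}\ell\to0$, it follows that
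\begin{equation}\label{large}
|\phi_s(y)-\phi_s(x)|\le\ep_\lambda(r_0+|y-x|).
\end{equation}
This proves the bounds for $|x-y|\ge r_0$.

For $t=s+r_k^2$, \eqref{large} and \eqref{g2} give
\[
|E_{s,t}(y)-E_{s,t}(x)|\le C\Big(\ep_\lambda\eta^k+1_{\{g=b_0\}}\int_s^t\ell\Big)
(r_k+|y-x|).
\]
If $g=b_0$, then $m>1$ and $\int_s^t\ell\le Cr_k^{2-2/m}$. So for some
$\mu>0$,
\begin{equation}\label{err}
[E_{s,t}]_{x,r_{k+1}}\le\ep_\lambda\eta^{\mu k}.
\end{equation}

\emph{Step 2: iteration.} We construct numbers $e_k,K_k$ and, for all $s\ge0$
and $x\in\R^d$, invertible matrices $A_k(s,x)$ such that
\begin{equation}\label{ind}
[A_k(s,x)^{-1}\Phi_s-\Id]_{x,r_k}\le e_k,\qquad \|A_k(s,x)^{\pm1}\|\le K_k .
\end{equation}
By \eqref{large} we can start with $A_0=\Id$, $K_0=1$ and $e_0=\ep_\lambda$.

Suppose that \eqref{ind} holds for some $k$ and all $(s,x)$, and that
$C_0e_k\le\frac12$. Given $(s,x)$, put $t=s+r_k^2$, $A=A_k(t,\theta_{s,t}x)$ and
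$F=A^{-1}\Phi_t-\Id$. By \eqref{rep},
\[
A^{-1}\Phi_s=P_{s,t}\Id+P_{s,t}F-A^{-1}E_{s,t}.
\]
By \eqref{g3}, $[P_{s,t}\Id-\Id]_{x,r_{k+1}}\le C\delta(r_k)$. Lemma \ref{flat}
and \eqref{err} now give a matrix $\Gamma$ with $\|\Gamma\|\le C_0e_k$ and
\[
[A^{-1}\Phi_s-(\Id+\Gamma)]_{x,r_{k+1}}\le\tfrac14e_k+d_k,\qquad
d_k:=C\delta(r_k)+\ep_\lambda K_k\eta^{\mu k}.
\]
Set $A_{k+1}(s,x)=A(\Id+\Gamma)$. Since
$\|(\Id+\Gamma)^{\pm1}\|\le1+2C_0e_k\le2$, \eqref{ind} holds at level $k+1$ with
\[
e_{k+1}=\tfrac12e_k+2d_k,\qquad K_{k+1}=(1+2C_0e_k)K_k .
\]
Fix $e_*>0$ with $C_0e_*\le\frac12$, $e_*\le\eta/4$ and
$1+2C_0e_*\le\eta^{-\mu/2}$. For large $\lambda$, induction gives
\[
e_k\le e_*,\qquad K_k\le\eta^{-\mu k/2},\qquad
d_k\le C\delta(r_k)+\ep_\lambda\eta^{\mu k/2}\le e_*/4 ,
\]
so the construction never stops. Moreover $d_k\to0$, hence $e_k\to0$. Therefore
$K_k\le C_\ep\eta^{-\ep k}$ for every $\ep>0$.

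\emph{Step 3: conclusion.} Let $r_{k+1}<|y-x|\le r_k$. By \eqref{ind},
\[
\big|A_k(s,x)^{-1}(\Phi_s(y)-\Phi_s(x))-(y-x)\big|\le2e_*r_k\le\tfrac12|y-x| .
\]
So $(2K_k)^{-1}|y-x|\le|\Phi_s(y)-\Phi_s(x)|\le2K_k|y-x|$, which gives the
H\"older bounds. Thus $\Phi_s$ is continuous, injective and proper. Its image is
closed, and it is open by invariance of domain. Hence $\Phi_s$ is a
homeomorphism of $\R^d$.
\end{proof}

\subsection{Proof of Proposition \ref{ex}}

(1) Let $\zeta\ge0$ be smooth, equal to $1$ near $0$ and supported in
$[0,\min\{T,\frac12\})$. Put $S(\rho)=1+\ep\zeta(\rho)\log\frac1\rho$, with
$\ep$ so small that $\rho|S'|\le S/4$. Evaluating $S$ at $\rho=|x|^2+t$, define
\[
b_0(t,x)=-\frac{(2d+5)S'+4|x|^2S''}{S+2|x|^2S'}\,x .
\]
This drift has compact support, on which $|b_0|\le C\rho^{-1/2}/\log\frac1\rho$.
For a critical pair and $t<\frac12$, we get
$\|b_0(t)\|_{p_1}^{q_1}\le Ct^{-1}(\log\frac1t)^{-q_1}$, which is integrable. A
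computation gives $(\partial_t+\Delta+b_0\cdot\nabla)(xS)=0$. Hence
\begin{equation}\label{mean}
\E X^{0,x}_T=xS(|x|^2),\qquad x\ne0 .
\end{equation}
By reflection symmetry and the strong Markov property, $\E X^{0,0}_\tau=0$, and
$e_1\cdot\E X^{0,x}_\tau\ge0$ if $x_1>0$. Integration by parts in \eqref{Phi}
gives $\Phi_0(x)=\int_0^\infty\lambda e^{-\lambda\tau}\E X^{0,x}_\tau\dd\tau$.
Thus, for $x_1>0$,
\[
e_1\cdot(\Phi_0(x)-\Phi_0(0))\ge e^{-\lambda T}x_1S(|x|^2),
\]
and $S(0+)=\infty$.

(2) Since $d\ge2$, a compactly supported isotopy can shrink finitely many
disjoint cubes and move them to arbitrary distinct positions inside a large
ball. So there is such an isotopy whose final map $\varphi$ approximates a
reflection in $L^2$ of the Gaussian measure $N(0,2\Id)$. The Jacobian of
$F=e^\Delta\varphi$ is then negative at $0$ and positive near infinity. By
degree theory, no continuous map that is close enough to $F$ on a large ball is
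injective.

Let $B\in C_c^\infty((0,1)\times\R^d)$ be a vector field that runs through the
isotopy in a very short time just before $t=1$. For the SDE with drift $B$, the
map $x\mapsto\E X^{0,x}_1$ is then as close to $F$ as required.

Put $t_1=T$. Suppose that $b_0$ is defined on $[t_n,T]$ and has compact support
there. On $[t_{n+1},t_n]$, where $t_{n+1}=t_n-R_n^{-2}>0$, set
\[
b_0(t,x)=R_nB\big(R_n^2(t-t_{n+1}),R_n(x-x_n)\big).
\]
Choose $R_n$ so large that this piece has norm at most $2^{-n}$ and $nR_n^{-2}$
is small. Then choose $x_n$ so far from the earlier supports that they
contribute negligibly to $R_n\phi_{t_{n+1}}$ near $x_n$. By \eqref{Phi}, the map
$x\mapsto R_n(\Phi_{t_{n+1}}(x_n+x/R_n)-x_n)$ is close to $F$ for all
$\lambda\le n$, so it is not injective. Finally set $b_0=0$ on
$[t_{n+1}/2,t_{n+1}]$, replace $t_{n+1}$ by $t_{n+1}/2$, and continue. \qed

\section{Applications}

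The estimates of Section 3 also lead to a Harnack inequality. No derivative of
$\sigma$ is needed.

\begin{thm}\label{har}
Assume {\rm(H1)--(H3)}. For every $\gamma>1$ and $\alpha\in(0,1)$ there is $C$
such that, for $0\le s<t\le T$, $x,y\in\R^d$ and bounded measurable $f\ge0$,
\begin{equation}\label{H}
(P_{s,t}f(y))^\gamma\le P_{s,t}f^\gamma(x)\exp\{C(h^{2\alpha}+h^2)\},\qquad
h=\frac{|x-y|}{\sqrt{t-s}} .
\end{equation}
For the drift of Proposition \ref{ex}\,{\rm(1)}, \eqref{H} with $\alpha=1$ fails
for every $\gamma$.
\end{thm}

The proof uses the relative entropy $H(\mu|\nu)$ and the inequality
\begin{equation}\label{ent}
\mu(F)\le H(\mu|\nu)+\log\nu(e^F).
\end{equation}
See \cite{AC} for the duality between Harnack inequalities and divergences. Step
3 is Widman's hole-filling argument \cite{Wi}. Its use here was suggested by
Cardaliaguet's H\"older estimate for Hamilton--Jacobi equations \cite{Car}.

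\begin{proof}
By the Markov property and Jensen's inequality, we may assume that
$r=\sqrt{t-s}$ is less than a small fixed constant.

\emph{Step 1: small balls.} Put $\Xi_\tau=\theta_{\tau,t}X^{s,x}_\tau$. By
\eqref{g3} and Chebyshev's inequality, there is $c_0>0$ such that, for every
$w\in\R^d$ and $\tau+\rho^2\le t$,
\[
\PP\big(|\Xi_{\tau+\rho^2}-w|\le\rho/2\mid\mathcal F_\tau\big)\ge c_0
\qquad\text{on }\{|\Xi_\tau-w|\le2\rho\}.
\]
Given $z$, divide the first half of $[s,t]$ into
$n=\lceil1+2|z-\theta_{s,t}x|^2/r^2\rceil$ equal steps. Let the targets $w$ be
equally spaced on the segment from $\theta_{s,t}x$ to $z$. Divide the second
half into steps of lengths $2^{-2}r^2,\dots,2^{-J}r^2,2^{-J}r^2$, all with
target $z$. This gives $\PP(|X^{s,x}_t-z|\le2^{-J/2}r)\ge c_0^{n+J}$. So, for
some $N_0$ and all $\ep\in(0,1]$,
\begin{equation}\label{ball}
\PP(|X^{s,x}_t-z|\le\ep r)\ge C^{-1}\ep^{N_0}e^{-C|z-\theta_{s,t}x|^2/r^2}.
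\end{equation}

\emph{Step 2: one large power.} Let $E$ be a Borel set, $s'=\frac{s+t}2$ and
$F=P_{s',t}1_E$. By Lemma \ref{hold}, $F\ge F(z)/2$ on the ball of radius
$C^{-1}F(z)^2r$ around $z$. By \eqref{ball} on $[s,s']$,
\[
P^x_{s,t}(E)\ge C^{-1}F(z)^Ne^{-C|z-\theta_{s,s'}x|^2/r^2}
\]
for every $N\ge2N_0+1$, with $C$ independent of $N$. Take $N$-th roots, solve
for $F(z)$ and integrate against $P^y_{s,s'}$. For a fixed large $N$, \eqref{g2}
gives $P^y_{s,t}(E)\le Ce^{Ch^2}P^x_{s,t}(E)^{1/N}$.

Thus the density $R=\mathrm dP^y_{s,t}/\mathrm dP^x_{s,t}$ exists, and
$P^y_{s,t}(R>k)\le Ce^{Ch^2}k^{-1/N}$. Consequently
$P^y_{s,t}(R^{1/(2N)})\le Ce^{Ch^2}$. Applying \eqref{ent} to
$\frac1{2N}\log R$, we get, for every probability measure $\mu$ and with
$\gamma_0=2N+1$,
\begin{equation}\label{one}
H(\mu|P^x_{s,t})\le\gamma_0H(\mu|P^y_{s,t})+C(1+h^2).
\end{equation}

\emph{Step 3: every power.} We may assume $\inf f>0$. Put $f_\tau=P_{\tau,t}f$
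and
\[
Q^z_{\tau,\tau'}=\frac{f_{\tau'}}{f_\tau(z)}P^z_{\tau,\tau'},\qquad
Q_\tau=Q^y_{s,\tau},\qquad
\cH(\tau)=H(Q_\tau|P^y_{s,\tau})=Q_\tau(\log f_\tau)-\log f_s(y).
\]
For $\tau<\tau'$ we have $Q_{\tau'}=\int Q^z_{\tau,\tau'}\,Q_\tau(\mathrm dz)$
and
$\int H(Q^z_{\tau,\tau'}|P^z_{\tau,\tau'})\,Q_\tau(\mathrm dz)
=\cH(\tau')-\cH(\tau)$. By \eqref{ent} and \eqref{g2}, the integral of
$|z-z'|^2$ against $Q_\tau\otimes P^y_{s,\tau}$ is at most
$C(\tau-s)(1+\cH(\tau))$. Joint convexity of $H$ and \eqref{one} therefore give
\begin{align*}
\cH(\tau')&\le\iint H(Q^z_{\tau,\tau'}|P^{z'}_{\tau,\tau'})\,
Q_\tau(\mathrm dz)P^y_{s,\tau}(\mathrm dz')\\
&\le\gamma_0\big(\cH(\tau')-\cH(\tau)\big)+C
+C\frac{\tau-s}{\tau'-\tau}\big(1+\cH(\tau)\big).
\end{align*}
Take $\tau-s=\eta(\tau'-s)$ with a small fixed $\eta$. Then
$(\gamma_0-\frac12)\cH(\tau)\le(\gamma_0-1)\cH(\tau')+C$. By iteration, there is
$n=n(\gamma)$ such that $\tau=s+\eta^nr^2$ satisfies
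$(\gamma_0-1)\cH(\tau)\le(\gamma-1)\cH(t)+C$. The chain rule for entropy and
\eqref{one} on $[s,\tau]$ now give
\[
H(Q_t|P^x_{s,t})\le H(Q_\tau|P^x_{s,\tau})+\cH(t)-\cH(\tau)
\le\gamma\cH(t)+C_\gamma(1+h^2).
\]
Apply \eqref{ent} with $\mu=Q_t$, $\nu=P^x_{s,t}$ and $F=\gamma\log f$. This
yields, for every $\gamma>1$,
\begin{equation}\label{extra}
(P_{s,t}f(y))^\gamma\le P_{s,t}f^\gamma(x)\,e^{C_\gamma(1+h^2)} .
\end{equation}

\emph{Step 4: removing the extra constant.} It remains to treat $h\le1$. Let $f$
be bounded, of any sign, with $P_{s,t}|f|^\gamma(x)\le1$. Let $\tau=s+\ep r^2$
with $\ep\le\frac12$. Apply \eqref{extra} on $[\tau,t]$ to points $z,z'$, and
integrate in $z'$ against $P^x_{s,\tau}$ over a ball of radius $Cr$ around
$\theta_{s,\tau}x$. We get
\[
|P_{\tau,t}f(z)|\le C\exp\big(C|z-\theta_{s,\tau}x|^2/r^2\big),
\]
with $C$ independent of $\ep$. Given $k<\infty$, \eqref{g2} shows that for small
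$\ep$ this function is bounded in $L^k(P^x_{s,\tau}+P^y_{s,\tau})$. Taking $k$
large, we obtain from H\"older's inequality and Lemma \ref{hold}
\[
|P_{s,t}f(y)-P_{s,t}f(x)|\le C\|P^x_{s,\tau}-P^y_{s,\tau}\|_{\rm var}^{1-1/k}
\le Ch^\alpha .
\]
Since $\gamma>1$ was arbitrary, duality gives
$\|R-1\|_{L^j(P^x_{s,t})}\le C_jh^\alpha$ for all $j<\infty$. For
$j=\gamma/(\gamma-1)$ we have
\[
R^j\le1+j(R-1)+C\big(|R-1|^2+|R-1|^{\max\{j,2\}}\big).
\]
Hence $P^x_{s,t}(R^j)\le1+Ch^{2\alpha}$, and H\"older's inequality proves
\eqref{H}.

Finally, suppose that \eqref{H} holds with $\alpha=1$ for the drift of
Proposition \ref{ex}(1). Testing with truncations of $R^{1/(\gamma-1)}$ and
using Jensen's inequality, we get $H(P^y_{0,T}|P^0_{0,T})\le C|y|^2$. The
measure $P^0_{0,T}$ is centred, and it is sub-Gaussian by \eqref{g2}. So
\eqref{ent} gives $|\E X^{0,y}_T|\le C|y|$, which contradicts \eqref{mean}.
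\end{proof}

\end{document}
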